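# Satisficing Equilibrium under Idiosyncratic Shocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a $k$-satisficing equilibrium, no agent has $k$ or more profitable deviations. We prove that classical existence theorems for pure Nash equilibrium, such as those for potential games and games of strategic complements, survive idiosyncratic payoff shocks of any size once $k$ is of order $\log n$, where $n$ is the number of agents. The shocks are independent across agents and own actions, but may be correlated in any way across the opponents' profiles. The bound does not depend on the number of actions, and its order is optimal. It follows from a comparison theorem for all random games with this independence property. When each agent's actions are exchangeable, a simple search dynamic converges from every starting point, with $k$ of the same order.

*Keywords*: satisficing, pure equilibrium, random games, potential games, decoupling.

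## 1 Introduction

Pure Nash equilibria are known to exist when incentives have an exact structure, such as a potential or increasing differences. Such structure is fragile. It is usually lost as soon as agents have idiosyncratic tastes over what others do, and the equilibria may be lost with it.

Pradelski and Tarbush (2024) propose satisficing equilibrium as a remedy: agent $i$ need only play one of her top $k_i$ responses. They show that $k_i=2$ suffices in most uniformly drawn games with many agents. In the worst game with $n$ agents and $m$ actions each, however, a common $k$ must be about $(1-1/n)m$. Economic environments are neither uniformly drawn nor adversarial. How much satisficing do they require?

We answer this question for games whose payoffs combine a systematic part with idiosyncratic shocks. Informally:

> If pure equilibria exist when each shock depends only on the agent's own action, then $O(\log n)$-satisficing equilibria exist with high probability when the shocks depend on everybody's actions.

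Three features of this result deserve emphasis.

First, the shocks need not be small. They may swamp the systematic payoffs, and they need not have finite moments.

Second, the pattern of interaction is unrestricted. An agent's shock may depend on her neighbors in any network, on a sum of bilateral effects, on an aggregate, or on the entire profile.

Third, the number of actions plays no role. The result says nothing about agents with only a handful of actions. It is strongest when choice sets are large, which is where satisficing is most plausible.

### 1.1 Overview of results

Section 3 studies existence. To each random game we associate a *frozen* game, in which each payoff has the same distribution as before but all payoffs from a given action are driven by one random variable. Up to a logarithmic change in ranks and a small error, equilibrium is at least as likely in the original game as in the frozen one (Theorem 1). This transfers the classical existence theorems to games with shocks (Corollary 1). If a small fraction of agents may remain unsatisficed, then a constant rank suffices. The logarithm cannot be removed (Proposition 1).

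Section 4 studies dynamics under any distribution that treats each agent's own actions symmetrically. With high probability, an equilibrium lies within $n$ moves of a given profile (Proposition 2), and a search dynamic converges from every profile (Theorem 2).

Section 5 shows that satisficing equilibria can reproduce the whole distribution of equilibrium outcomes of the frozen game (Corollary 2).

### 1.2 An illustrative example and comparison with earlier results

Consider $n$ Cournot firms, each choosing among $m$ output levels, with profits

$$u_i(a)=a_i\Big(\alpha-\beta\sum_j a_j\Big)-c_i(a_i)+\sum_{j\in G(i)}\eta_{ij}(a_i,a_j).$$

The cost functions $c_i$ are arbitrary, $G(i)$ is the set of $i$'s neighbors in an arbitrary network, and the spillovers $\eta_{ij}(x,y)$ are i.i.d. normal with any variance. Without spillovers this is a potential game. With them it generally is not.

Take $n=100$. By Corollary 1, with probability above 99% there is a profile at which every firm plays one of its top 61 responses. This holds whether $m$ is a thousand or a billion. For any $n$, rank 33 can be achieved for all but an expected 1% of firms.

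Earlier results do not give such a conclusion. The closest are those of Pradelski and Tarbush (2024). Their theorem for uniformly drawn games, like the earlier work of Stanford (2004), rests on independence across profiles; in that special case their $k=2$ is sharper than our bound. Their theorem for approximate ordinal potential games requires a bound on the discrepancy in ranks at every profile.

Correlation across agents has been studied by Rinott and Scarsini (2000) and by Mimun, Quattropani and Scarsini (2024), who keep different profiles independent. Correlation across profiles has been studied in particular models, notably random graphical games with boundedly many actions on random graphs or expanders (Daskalakis, Dimakis and Mossel, 2011; Pradelski and Tarbush, 2025). Much of this literature uses Poisson or normal approximation, which needs weak dependence between profiles. Our argument needs no such assumption.

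On the deterministic side, pure $\epsilon$-equilibria exist when the game is close to a potential game (Candogan, Ozdaglar and Parrilo, 2013) or each agent has little influence on the others (Azrieli and Shmaya, 2013). Ahunbay et al. (2026) show that, in a class of graphical games with many actions, all agents can avoid their worst response.

## 2 Setup

There is a set of agents $N=\{1,\dots,n\}$. Agent $i$ has a finite action set $A_i$ of size $m_i$, and $A=\prod_i A_i$. A *game* is a list $u=(u_i)_{i\in N}$ of payoff functions $u_i:A\to\mathbb R$. The *rank* of $i$'s action at $a\in A$ is

$$\operatorname{rank}_i(a)=1+\big|\{x\in A_i: u_i(x,a_{-i})>u_i(a)\}\big|.$$

Agent $i$ is *$k_i$-satisficed* at $a$ if $\operatorname{rank}_i(a)\le k_i$.

**Definition** (Pradelski and Tarbush, 2024). For a vector $\mathbf k$ of positive integers, a profile is a *$\mathbf k$-satisficing equilibrium* if every agent $i$ is $k_i$-satisficed there.

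Let $E_{\mathbf k}(u)$ be the set of these equilibria. Let $D_{\mathbf k}(u)$ be the minimum, over all profiles, of the number of agents $i$ who are not $k_i$-satisficed. We write $k$ for $(k,\dots,k)$, so that $E_1(u)$ is the set of pure Nash equilibria.

The *row* of an action $x\in A_i$ is the vector $u_i(x,\cdot)$ of payoffs that it gives agent $i$ against all profiles of the others.

**Definition.** A random game has *independent actions* if its $\sum_i m_i$ rows are mutually independent.

The distribution of a row is unrestricted and may differ from one action to another.

**Definition.** Let $Q_{i,a}$ be the quantile function of $u_i(a)$, and let $(\xi_{i,x})_{i\in N,\,x\in A_i}$ be independent and uniform on $(0,1)$. The *frozen game* of $u$ is

$$\bar u_i(a)=Q_{i,a}(\xi_{i,a_i}).$$

Thus $\bar u_i(a)$ and $u_i(a)$ have the same distribution. In the frozen game, an action that is lucky against one profile is equally lucky against all of them.

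## 3 Existence

### 3.1 A comparison theorem

Our main result says that freezing is essentially the least favorable form of dependence across profiles. Proofs are collected in the Technical Appendix.

**Theorem 1.** *A game with independent actions inherits the equilibrium existence properties of its frozen game, at a logarithmic cost in rank. Formally, let $u$ have independent actions, let $\mathbf k$ and $\mathbf r$ be vectors of positive integers, and put $\delta=\sum_i 2^{1-r_i}$. Then:*

*(a) for every set of profiles $W\subseteq A$,*

$$\Pr\big[E_{\mathbf k+4\mathbf r}(u)\cap W\ne\varnothing\big]\ \ge\ \Pr\big[E_{\mathbf k}(\bar u)\cap W\neq\varnothing\big]-\delta;$$

*(b)* $\ \mathbb E\,D_{\mathbf k+4\mathbf r}(u)\le \mathbb E\,D_{\mathbf k}(\bar u)+\delta$.

For intuition, note that an action plays two roles. As a candidate for equilibrium play, it helps by having a high payoff at some profile. As a possible deviation, it helps by having a low payoff at some profile. In either role taken alone, freezing is the worst case, because a union of events with given probabilities is least likely when the events are nested.

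The difficulty is that the same row plays both roles. We separate them with a decoupling inequality whose error is additive and exponentially small. A constant-factor loss in probability would be of no use, since it would be incurred once for each agent.

### 3.2 Classical games with shocks

Call a deterministic game $v$ *shift-proof* if, for all functions $\tau_i:A_i\to\mathbb R$, the game with payoffs $v_i(a)+\tau_i(a_i)$ has a pure Nash equilibrium. Each of the following classes of finite games is closed under such shifts, and its members have pure Nash equilibria by the cited result. All of these games are therefore shift-proof.

1. **Exact and weighted potential games** (Monderer and Shapley, 1996). These include congestion games and the Cournot game above without spillovers. A shift turns a potential $\Phi$ with weights $w_i$ into $\Phi+\sum_i\tau_i/w_i$.
2. **Games of strategic complements**, in which each $A_i$ is linearly ordered and $v_i$ has increasing differences in $(a_i,a_{-i})$ (Topkis, 1979).
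3. **Aggregative games of strategic substitutes**, in which $A_i\subset\mathbb R$ and $v_i$ is a function of $(a_i,\sum_{j\ne i}a_j)$ with decreasing differences (Kukushkin, 1994).
4. **Player-specific congestion games**, in which each agent picks one resource and her payoff from it is non-increasing in its number of users (Milchtaich, 1996).

Call a random game $\varepsilon$ an *idiosyncratic shock* if it has independent actions and the marginal distribution of $\varepsilon_i(a)$ depends only on $i$ and $a_i$. Its realizations may depend on $a_{-i}$ in any way.

**Corollary 1.** *Shift-proof games retain satisficing equilibria under all idiosyncratic shocks. Formally, let $v$ be shift-proof and let $\varepsilon$ be an idiosyncratic shock. For every integer $r\ge1$,*

$$\Pr\big[E_{4r+1}(v+\varepsilon)\ne\varnothing\big]\ge 1-2n\,2^{-r}
\qquad\text{and}\qquad
\mathbb E\,D_{4r+1}(v+\varepsilon)\le 2n\,2^{-r}.$$

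So $k=4\lceil\log_2(2n/\delta)\rceil+1$ gives existence with probability at least $1-\delta$. With $k=4\lceil\log_2(2/\delta)\rceil+1$, which does not depend on $n$, all but an expected fraction $\delta$ of the agents can be satisficed.

Taking $v=0$ covers random graphical games on every network, as well as random polymatrix and random aggregative games, whenever their payoff tables have i.i.d. entries. By conditioning, $v$ may also be random and independent of $\varepsilon$. This allows, for example, an arbitrary payoff component common to all agents.

The hypothesis on $v$ is close to necessary. Let $\kappa(v)$ be the least $k$ such that every shift of $v$ has a $k$-satisficing equilibrium. A shift is itself a degenerate idiosyncratic shock, so no $k<\kappa(v)$ works for all shocks. By Theorem 1, $k=\kappa(v)+4\lceil\log_2(2n/\delta)\rceil$ works for each shock with probability at least $1-\delta$. For *every* game $v$, the rank needed to withstand idiosyncratic shocks is thus determined up to an additive logarithm.

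These equilibria remain selective. In the absence of ties, at most a fraction $k/\max_i m_i$ of profiles are $k$-satisficing equilibria.

### 3.3 Tightness

**Proposition 1.** *Logarithmic ranks are necessary, even when $v=0$. Formally, for all $n\ge2$, $k\ge1$ and even $m\ge 2k$, there is a random game with $m$ actions per agent, independent actions, identically distributed rows for each agent and standard normal payoffs, such that*

$$\Pr[E_k(u)\neq\varnothing]\le\big(1-16^{-k}\big)^{\lfloor n/2\rfloor}
\qquad\text{and}\qquad
\mathbb E\,D_k(u)\ge\lfloor n/2\rfloor\,16^{-k}.$$

If $k\le c\log_2 n$ with $c<1/4$, this probability tends to zero. In particular, neither pure Nash equilibrium nor any fixed $k$ survives all idiosyncratic shocks.

Both kinds of independence are also needed, already with two agents. Let $\chi$ equal $+1$ on half of the $m$ actions and $-1$ on the rest.

*Independence across own actions.* Let $u_i(a)=\eta_i\chi(a_1)\chi(a_2)$ for independent standard normals $\eta_1,\eta_2$. With probability $1/2$ their signs differ. In that case some agent has rank $m/2+1$ at every profile.

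*Independence across agents.* Let $u_1$ have i.i.d. standard normal entries and let $u_2=-u_1$. With probability tending to one as $m$ grows, each row and column of the payoff matrix has more than $m/3$ entries of each sign. At every profile, the agent with a negative payoff then has rank above $m/3$.

## 4 Foundations

The $k$-satisficing equilibria are exactly the pure Nash equilibria of the game in which an agent earns 1 if she is $k$-satisficed and 0 otherwise. Hart and Mas-Colell (2006) give an uncoupled rule that finds a pure Nash equilibrium whenever one exists, so the equilibria of Section 3 can be learned. Their rule, however, sometimes has a satisficed agent experiment with arbitrary actions. We now show that this is unnecessary when an agent's actions are symmetric ex ante.

Call a random game *neutral* if two conditions hold. Its distribution is unchanged when the rows of any one agent are permuted. Also, almost surely, no agent is indifferent between two of her actions against any profile. Uniformly drawn games are neutral. So are the graphical, polymatrix and aggregative models above when their entries are atomless, and so is the game constructed for Proposition 1. Indeed, *any* game without such indifferences becomes neutral once each agent's rows are independently shuffled.

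We start with short paths to equilibrium. These are satisficing paths in the sense of Yongacoglu et al. (2024), with ranks in place of best responses.

**Proposition 2.** *In a neutral game, equilibrium is typically at most $n$ moves away. Formally, fix $k\geq 2$ and a profile $h$. With probability at least $(1-2^{1-k})^n$, there is a sequence of unilateral moves from $h$ to a $k$-satisficing equilibrium in which each agent moves at most once, and only when she is not $k$-satisficed.*

A path from one profile does not ensure convergence, since play may wander into a trap. Consider the following *$k$-search dynamic*. The profiles $a(0)$ and $a(1)$ are arbitrary. At each date $t\ge2$, the agents independently proceed as follows.

- An agent who is not $k$-satisficed at $a(t-1)$ picks an action uniformly at random.
- An agent who is $k$-satisficed at $a(t-1)$ repeats her action if $a(t-1)=a(t-2)$. Otherwise she picks uniformly among her top $k$ responses to $a_{-i}(t-1)$.

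**Theorem 2.** *In a neutral game, search converges from every starting point once $k$ is logarithmic in the number of agents. Formally, with probability at least $1-6n2^{-k}$, the game is such that, for all $a(0)$ and $a(1)$, the $k$-search dynamic almost surely reaches a $k$-satisficing equilibrium and stays there.*

By Proposition 1, the order $\log n$ is again optimal.

The closest earlier results are those of Johnston, Savery, Scott and Tarbush (2023, 2026) on best responses, and Theorem 4 of Pradelski and Tarbush (2024) on top-$k$ responses. They concern uniformly drawn games, whereas Theorem 2 allows any dependence across profiles. In exchange it needs a larger $k$, and it lets an unsatisficed agent try any action.

## 5 Empirical content

Empirical models of discrete games attach shocks either to an agent's own action (Bresnahan and Reiss, 1990) or to entire profiles (Bajari, Hong and Ryan, 2010). Because Theorem 1 holds for every target set $W$, it links the predictions of the two specifications.

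**Corollary 2.** *Every distribution of equilibrium outcomes in the frozen game is nearly a distribution of satisficing outcomes in the original game. Formally, in the setting of Theorem 1, let $\bar a$ be a random profile with $\bar a\in E_{\mathbf k}(\bar u)$ almost surely. Then there is a random profile $a^*$, defined jointly with $u$, that has the same distribution as $\bar a$ and satisfies*

$$\Pr\big[a^*\in E_{\mathbf k+4\mathbf r}(u)\big]\ge1-\delta.$$

Suppose that observed outcome frequencies fit pure Nash play with own-action shocks. Then, up to an error $\delta$, they also fit satisficing play under any idiosyncratic shock with the same marginals. Telling the two apart requires further information, such as a restriction on equilibrium selection.

## 6 Conclusion

A logarithmic departure from optimization makes the classical pure existence theorems robust to idiosyncratic shocks of any size, and a departure of smaller order does not. In neutral games, the same departure lets simple search find equilibrium from anywhere.

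Several questions remain open. The optimal coefficient of $\log_2 n$ in Corollary 1 lies between $1/4$ and $4$. We do not know whether Theorem 2 holds when unsatisficed agents are also confined to their top $k$ responses, or how far it extends beyond neutral games. Finally, our results give no useful bound on the time to convergence.

# Technical Appendix

## A Appendix to Section 3

### A.1 Proof of Theorem 1

We prove a combinatorial lemma, deduce a decoupling inequality, and compare the decoupled games. We then replace the agents one at a time. Write $d$ for Hamming distance.

**Lemma 1.** *Let $S\subseteq\{0,1\}^m$, let $w:S\to\{1,\dots,m\}$ be any function, and let $r\ge1$ be an integer. Define*

$$\Gamma=\big\{t\in\{0,1\}^m:\ \text{some } s\in S \text{ has } d(s,t)\le 2r \text{ and } t_{w(s)}\ne s_{w(s)}\big\}.$$

*Then $|\Gamma|\ge|S|-2^{m-r}$.*

*Proof.* By the definition of $\Gamma$, every $s\in S\setminus\Gamma$ satisfies

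$$s_{w(s')}=s'_{w(s')}\quad\text{for all } s'\in S \text{ with } d(s,s')\le 2r. \tag{1}$$

From each such $s$, start a walk at $s^0=s$. As long as $\ell<r$ and $s^\ell\in S$, obtain $s^{\ell+1}$ by flipping coordinate $w(s^\ell)$ of $s^\ell$. By (1), a coordinate that is about to be flipped has the same value as in $s$. Hence no coordinate is flipped twice.

Let $J(s)$ be the set of flipped coordinates, and let $C(s)$ be the subcube of points that agree with $s$ outside $J(s)$. The whole walk lies in $C(s)$.

We claim that these subcubes are pairwise disjoint. Suppose that $C(s)$ meets $C(t)$, where $s,t\in S\setminus\Gamma$. Then all points of both walks agree outside $J(s)\cup J(t)$, a set of at most $2r$ coordinates. Take $x\in J(t)$, say $x=w(t^\ell)$ with $t^\ell_x=t_x$. Since $d(s,t^\ell)\le2r$, (1) gives $s_x=t^\ell_x=t_x$. By symmetry, $s$ and $t$ also agree on $J(s)$. So $s=t$, which proves the claim.

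A walk of length $r$ has a subcube of size $2^r$, so there are at most $2^{m-r}$ such walks. A shorter walk ends outside $S$. Its endpoint is obtained from some $s'\in S$ by flipping $w(s')$, so it lies in $\Gamma\setminus S$. By disjointness, different walks have different endpoints. Therefore

$$|S\setminus\Gamma|\le 2^{m-r}+|\Gamma\setminus S|,$$

which is the assertion. ∎

Now fix an agent $i$ and a set of profiles $B\subseteq A$. For two payoff functions $f,g:A\to\mathbb R$ of agent $i$, define

$$\rho(f,g)=\min_{a\in B}\Big(1+\big|\{x\in A_i\setminus\{a_i\}: g(x,a_{-i})>f(a)\}\big|\Big),$$

with $\min\varnothing=\infty$. Here $f$ evaluates the action played and $g$ evaluates the deviations. In particular, $\rho(f,f)$ is the best rank that agent $i$ attains on $B$ under $f$.

The next lemma uses the standard device of randomly swapping two independent copies, as in de la Peña and Montgomery-Smith (1995). Lemma 1 is what makes the error additive.

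**Lemma 2.** *Let $f$ be a random payoff function with independent rows, and let $f'$ be an independent copy. For all positive integers $j$ and $r$,*

$$\Pr[\rho(f',f)\le j+2r]\ \ge\ \Pr[\rho(f,f)\le j]-2^{-r}, \tag{2}$$

$$\Pr[\rho(f,f)\le j+2r]\ \ge\ \Pr[\rho(f',f)\le j]-2^{-r}. \tag{3}$$

*Proof.* Let $f^0,f^1$ be independent copies of $f$. For $s\in\{0,1\}^{A_i}$, let $f_s$ be the function whose row $x$ is taken from $f^{s_x}$, and let $s^c$ be the complementary vector. Because rows are independent, $(f_{s^c},f_s)$ is distributed as $(f',f)$ for every $s$. It therefore suffices to fix $f^0,f^1$ and prove the inequalities for uniformly random $s$.

For (2), let $S=\{s:\rho(f_s,f_s)\le j\}$. For each $s\in S$, choose a profile $a\in B$ attaining the minimum, and put $w(s)=a_i$.

Suppose that $d(s,t)\le2r$ and $t_{w(s)}\ne s_{w(s)}$. Then $f_{t^c}(a)=f_s(a)$. Moreover, $f_t$ and $f_s$ differ in at most $2r$ rows, and each row adds at most one to the count at $a$. Hence $\rho(f_{t^c},f_t)\le j+2r$. This holds for every $t\in\Gamma$, so Lemma 1 gives (2).

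For (3), let $S=\{s:\rho(f_{s^c},f_s)\le j\}$ and define $w$ in the same way. Now $t_{w(s)}\ne s_{w(s)}$ gives $f_t(a)=f_{s^c}(a)$. Hence $\rho(f_t,f_t)\le j+2r$ for every $t\in\Gamma$, and Lemma 1 gives (3). ∎

The following replacement argument is in the spirit of McDiarmid's (1980) comparison of percolation models.

**Lemma 3.** *Let $f$ have independent rows, let $\bar f$ be its frozen version, and let $f'$ and $\bar f'$ be independent copies of them. For every positive integer $j$,*

$$\Pr[\rho(f',f)\le j]\ \ge\ \Pr[\rho(\bar f',\bar f)\le j].$$

*Proof.* The pair $(\bar f',\bar f)$ consists of $2m_i$ independent rows. Replace them, one at a time, by independent rows with the original distributions. We show that no replacement lowers $\Pr[\rho\le j]$.

Condition on all rows except the one being replaced. Call that row $X=(X_c)_{c\in A_{-i}}$, and let $x$ be its action. The event $\{\rho\le j\}$ is the union, over $a\in B$, of the events that fewer than $j$ deviations are counted at $a$.

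*Suppose that $X$ belongs to the first argument.* If $a_i\ne x$, the event for $a$ does not involve $X$. If $a_i=x$, it is either certain or of the form $\{X_{a_{-i}}\ge t\}$, where $t$ is the $j$th largest deviation payoff.

*Suppose that $X$ belongs to the second argument.* Then it contributes at most one to the count at $a$. So the event for $a$ is certain, impossible, or of the form $\{X_{a_{-i}}\le t\}$.

In both cases, each event in the union depends on at most one entry of $X$. Its probability is therefore the same for the frozen row and the original row.

In the frozen row, all entries are non-decreasing functions of one uniform variable, and within each case all the inequalities point in the same direction. The events are then nested, so the probability of their union equals the largest of their probabilities. For the original row, the probability of the union is at least this number. ∎

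*Proof of Theorem 1.* Apply (3), then Lemma 3, then (2), with $f=u_i$, $\bar f=\bar u_i$, $k=k_i$ and $r=r_i$:

$$\begin{aligned}
\Pr[\rho(f,f)\le k+4r]&\ge\Pr[\rho(f',f)\le k+2r]-2^{-r}\\
&\ge\Pr[\rho(\bar f',\bar f)\le k+2r]-2^{-r}\\
&\ge\Pr[\rho(\bar f,\bar f)\le k]-2^{1-r}.
\end{aligned}\tag{4}$$

This holds for every fixed $B\subseteq A$.

Take $u$ and $\bar u$ independent. For $0\le i\le n$, define *hybrid $i$* as follows. Each agent $l\le i$ has payoffs $u_l$ and threshold $k_l+4r_l$. Each agent $l>i$ has payoffs $\bar u_l$ and threshold $k_l$. Hybrids $i-1$ and $i$ differ only in agent $i$. Condition on the payoffs of the other agents, which are independent of $u_i$ and $\bar u_i$.

For (a), let $B$ be the set of profiles in $W$ at which all agents other than $i$ are satisficed. In either hybrid, $W$ contains an equilibrium if and only if agent $i$ is satisficed somewhere on $B$. By (4), passing from hybrid $i-1$ to hybrid $i$ lowers the probability of this event by at most $2^{1-r_i}$.

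For (b), let $B$ be the set of profiles that minimize the number of unsatisficed agents other than $i$, and let $D$ be this minimum. In either hybrid, the least total number of unsatisficed agents is $D$ if agent $i$ is satisficed somewhere on $B$, and $D+1$ otherwise. By (4), its expectation rises by at most $2^{1-r_i}$.

Summing over $i$ proves both parts. ∎

### A.2 Proof of Corollary 1

The game $v+\varepsilon$ has independent actions. Let $q_{i,x}$ be the common quantile function of the variables $\varepsilon_i(x,a_{-i})$. The frozen game has payoffs $v_i(a)+q_{i,a_i}(\xi_{i,a_i})$. It is a shift of $v$, so it always has a pure Nash equilibrium. Apply Theorem 1 with $k_i=1$, $r_i=r$ and $W=A$. ∎

### A.3 Proof of Proposition 1

Let the variables $\eta_{i,x}$ be independent standard normals, and let $\chi$ be as in Section 3.3. Form $\lfloor n/2\rfloor$ pairs of agents. If $j$ is the partner of $i$, put $u_i(a)=\eta_{i,a_i}\chi(a_j)$. An unpaired agent has $u_i(a)=\eta_{i,a_i}$.

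Call a paired agent $i$ a *matcher* if her $k$ actions with the largest $\eta_{i,x}$ have $\chi=+1$ and her $k$ actions with the smallest have $\chi=-1$. Call her a *mismatcher* if the reverse holds. Each event has probability

$$\prod_{l=0}^{k-1}\frac{(m/2-l)^2}{(m-2l)(m-2l-1)}\ \ge\ 4^{-k}.$$

A matcher is $k$-satisficed only if $\chi(a_i)=\chi(a_j)$. A mismatcher is $k$-satisficed only if $\chi(a_i)\ne\chi(a_j)$. So, with probability at least $16^{-k}$, a given pair contains an unsatisficed agent at every profile. These events are independent across pairs, which gives both bounds. ∎

## B Appendix to Section 4

A neutral game can be generated in two steps: draw a game from its distribution, then shuffle each agent's rows by independent uniform permutations $\sigma_i$ of $A_i$. We condition on the first step.

There are then fixed sets $T_i(a_{-i})\subseteq A_i$, each of size $\min\{k,m_i\}$, such that

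$$x\text{ is a top-}k\text{ response to }a_{-i}\iff\sigma_i(x)\in T_i(a_{-i}).$$

All probabilities below refer to the permutations, and "satisficed" means $k$-satisficed.

### B.1 Proof of Proposition 2

We use Brégman's (1973) theorem: a square zero-one matrix with positive row sums $d_x$ has permanent at most $\prod_x(d_x!)^{1/d_x}$.

**Lemma 4.** *Let $\sigma$ be a uniform bijection between two sets of size $M$, and let $1\le q<M$. Let $\Lambda$ be a subset of the domain. For each $x\in\Lambda$, let $F_x$ be a set of at least $q$ points of the range. Then*

$$\Pr[\sigma(x)\in F_x\text{ for some }x\in\Lambda]\ \ge\ \frac{|\Lambda|}{M}\,(1-2^{-q}).$$

*Proof.* We may assume $|F_x|=q$. Put $\theta=|\Lambda|/M$. By Brégman's theorem, the complementary event has probability at most $\beta^\theta$, where

$$\beta=\frac{((M-q)!)^{M/(M-q)}}{M!}=\frac{((M-q)!)^{q/(M-q)}}{(M-q+1)\cdots M}.$$

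The AM–GM inequality gives $((M-q)!)^{1/(M-q)}\le(M-q+1)/2$, so $\beta\le2^{-q}$. By convexity, $\beta^\theta\le1-\theta(1-\beta)$. ∎

For use in Theorem 2, we prove a conditional form of the proposition.

**Lemma 5.** *The bound of Proposition 2 holds conditional on any values of $\sigma_1(h_1),\dots,\sigma_n(h_n)$.*

*Proof.* Under this conditioning the permutations remain independent.

Consider $I\subseteq N$ and a profile $a$ that agrees with $h$ outside $I$. Call $(I,a)$ *solvable* if some sequence of unilateral moves from $a$ ends at a profile where all agents outside $I$ are satisficed. The moves must be made by distinct agents outside $I$, each unsatisficed when she moves. Solvability depends only on $(\sigma_l)_{l\notin I}$.

We show by induction on $n-|I|$ that

$$\Pr[(I,a)\text{ is solvable}]\ge(1-2^{1-k})^{n-|I|}.$$

The conditioning determines which agents outside $I$ are satisficed at $a$. If all of them are, the empty sequence works. Otherwise fix an unsatisficed agent $j\notin I$, and note that $m_j>k$.

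Let $\Lambda$ be the set of actions $x\in A_j\setminus\{h_j\}$ for which $(I\cup\{j\},(x,a_{-j}))$ is solvable. For each $x\in\Lambda$, choose a solving sequence by a fixed rule, and let $e^x$ be its final profile. These objects are independent of $\sigma_j$.

If $\sigma_j(x)\in T_j(e^x_{-j})$ for some $x\in\Lambda$, then $(I,a)$ is solvable: agent $j$ moves to $x$, and the others then move to $e^x$.

The restriction of $\sigma_j$ to $A_j\setminus\{h_j\}$ is a uniform bijection onto a set of $m_j-1$ points. Each $T_j(e^x_{-j})$ contains at least $k-1$ of these points. By Lemma 4, $(I,a)$ is solvable with probability at least

$$(1-2^{1-k})\,\frac{\mathbb E|\Lambda|}{m_j-1}.$$

The induction hypothesis gives $\mathbb E|\Lambda|/(m_j-1)\ge(1-2^{1-k})^{n-|I|-1}$, which completes the step. Taking $I=\varnothing$ proves the lemma, and hence Proposition 2. ∎

### B.2 Proof of Theorem 2

We may assume $6n2^{-k}<1$. We will construct a profile $h$ that is likely to be reachable from everywhere, yet reveals only one value of each permutation. Lemma 5 then leads from $h$ to an equilibrium.

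Write $a\to a'$ if, for every agent $i$ who is satisficed at $a$, the action $a'_i$ is a top-$k$ response to $a_{-i}$. Unsatisficed agents are unrestricted. Any agent may keep her action in such a move.

For $y\in A_{<i}=\prod_{l<i}A_l$, call a non-empty set $R\subseteq A_{\ge i}$ *$y$-closed* if $z\in R$ and $(y,z)\to(y,z')$ imply $z'\in R$. This property depends only on $\sigma_i,\dots,\sigma_n$. For $i=n+1$, the one-point set $A_{\ge n+1}$ is closed.

With $y$ held fixed, every point can reach a minimal $y$-closed set, and any two points of such a set can reach each other. For $Z\subseteq A_{\geq i}$, write $Z_x=\{z_{>i}:(x,z_{>i})\in Z\}$. If $R$ is $y$-closed, then each non-empty slice $R_x$ is $(y,x)$-closed.

**Lemma 6.** *Let $R$ be a minimal $y$-closed set. Then at least one of the following holds:*

*(i) $R_x\ne\varnothing$ for all $x\in A_i$;*

*(ii) $T_i(y,z_{>i})$ takes a single value $K$ on $R$, and $R_x\ne\varnothing$ for all $x\in\sigma_i^{-1}(K)$.*

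*Proof.* If agent $i$ is unsatisficed somewhere on $R$, she can move to any action, so (i) holds. Suppose instead that she is satisficed throughout $R$.

Let $z\in R$ and $(y,z)\to(y,z')$. If $x$ is a top-$k$ response to $(y,z_{>i})$, then $(y,z)\to(y,x,z'_{>i})$ is also a move. Hence $(x,z'_{>i})\in R$, so $x$ is a top-$k$ response to $(y,z'_{>i})$.

Thus $T_i(y,z_{>i})\subseteq T_i(y,z'_{>i})$. The two sets have the same size, so they are equal. Since all points of $R$ reach each other, $T_i$ is constant on $R$. Agent $i$ can move to any of her top $k$ responses, which gives (ii). ∎

Let $\mu$ denote the uniform measure on the relevant product of action sets, and put $\gamma=1+2^{1-k}$. For $Z\subseteq A_{\ge i}$ and $K\subseteq A_i$ with $|K|=\min\{k,m_i\}$, define the event

$$H(y,Z,K)=\big\{Z_x\text{ contains a }(y,x)\text{-closed set for every }x\in\sigma_i^{-1}(K)\big\}.$$

The next lemma says that a small fixed set is unlikely to contain a trap.

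**Lemma 7.** *For all fixed $i\le n$, $y\in A_{<i}$, $Z\subseteq A_{\geq i}$ and $K$ as above,*

$$\Pr[H(y,Z,K)]\le\gamma^{\,n-i}\mu(Z)^k, \tag{5}$$

$$\Pr[Z\text{ contains a }y\text{-closed set}]\le\gamma^{\,n-i+1}\mu(Z)^k. \tag{6}$$

*Proof.* We use downward induction on $i$. Inequality (6) is trivial for $i=n+1$.

Assume (6) for $i+1$. Let $Y_x$ be the indicator that $Z_x$ contains a $(y,x)$-closed set, and put $\theta=m_i^{-1}\sum_xY_x$. These variables are independent of $\sigma_i$.

Given them, $H(y,Z,K)$ has probability at most $\theta^k$. If $m_i\ge k$, this is the usual bound for sampling $k$ points without replacement. If $m_i<k$, the event requires $\theta=1$. By Minkowski's inequality and the induction hypothesis,

$$(\mathbb E\,\theta^k)^{1/k}\le\frac1{m_i}\sum_x(\mathbb E\,Y_x)^{1/k}\le\gamma^{(n-i)/k}\,\frac1{m_i}\sum_x\mu(Z_x)=\gamma^{(n-i)/k}\mu(Z).$$

This proves (5).

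For (6), partition $Z$ into the sets $Z^K=\{z\in Z:T_i(y,z_{>i})=K\}$, and let $K^*$ maximize $\mu(Z^K)$. Every other part has measure at most $\mu(Z)/2$, so

$$\sum_{K\ne K^*}\mu(Z^K)^k\le2^{1-k}\mu(Z)^k. \tag{7}$$

Suppose that $Z$ contains a $y$-closed set, and take a minimal one. In case (i) of Lemma 6, or in case (ii) with $K=K^*$, the event $H(y,Z,K^*)$ occurs. In the remaining case, $H(y,Z^K,K)$ occurs for some $K\ne K^*$. Combining (5) and (7) gives (6). ∎

*Proof of Theorem 2.* For each $i$ and $y\in A_{<i}$, fix a most frequent value $K_i^*(y)$ of $T_i(y,\cdot)$ and an element $b_i(y)\in K_i^*(y)$. Define a random profile $h$ recursively by

$$h_i=\sigma_i^{-1}\big(b_i(h_{<i})\big).$$

*Step 1: $h$ is likely to be reachable from every profile.* Say that stage $i$ *fails* if some minimal $h_{<i}$-closed set $R$ has $R_{h_i}=\varnothing$. By Lemma 6, $T_i$ is then constant on $R$, with a value $K\neq K_i^*(h_{<i})$. Hence $H(h_{<i},Z^K,K)$ occurs, where $Z=A_{\ge i}$.

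Since $h_{<i}$ is independent of $\sigma_i,\dots,\sigma_n$, (5) and (7) show that stage $i$ fails with probability at most $\gamma^{n-i}2^{1-k}$. These bounds sum to $\gamma^n-1$.

Suppose that no stage fails. From any profile, move into a minimal closed set, and then within it to a profile where agent 1 plays $h_1$. Hold her action fixed and repeat with agent 2, and so on. This leads to $h$.

*Step 2: an equilibrium is likely to be reachable from $h$.* For each fixed profile $a$, the event $\{h=a\}$ equals

$$\bigcap_i\{\sigma_i(a_i)=b_i(a_{<i})\}.$$

So Lemma 5 applies conditional on $h$. An equilibrium is reachable from $h$ except with probability at most $n2^{1-k}$.

Since $n2^{1-k}\le1$, we have $\gamma^n-1\le2n2^{1-k}$. Combining the two steps, with probability at least $1-6n2^{-k}$ every profile has a path of moves to an equilibrium.

*Step 3: convergence.* Fix such a game. The pair $(a(t-1),a(t))$ is a finite Markov chain, and $(e,e)$ is absorbing for every equilibrium $e$.

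If the last two profiles differ, every move from the current profile has positive probability. The chain can therefore follow a shortest path to an equilibrium and then repeat that equilibrium. If the last two profiles coincide and are not an equilibrium, some unsatisficed agent changes her action with positive probability, which returns us to the first case.

An absorbing equilibrium state is thus accessible from every state, and so one is reached almost surely. ∎

## C Appendix to Section 5

### C.1 Proof of Corollary 2

We use the selection argument of Artstein (1983), allowing a deficiency of $\delta$. Let $\nu$ be the distribution of $\bar a$, and put $\mathcal E=E_{\mathbf k+4\mathbf r}(u)$. By Theorem 1(a), every $W\subseteq A$ satisfies

$$\nu(W)\le\Pr[E_{\mathbf k}(\bar u)\cap W\ne\varnothing]\le\Pr[\mathcal E\cap W\ne\varnothing]+\delta. \tag{8}$$

Build a network with three kinds of edges:

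- from the source to each profile $a$, with capacity $\nu(a)$;
- from each profile $a$ to each set $F\subseteq A$ containing it, with infinite capacity;
- from each set $F$ to the sink, with capacity $\Pr[\mathcal E=F]$.

Consider a cut of finite capacity, and let $W$ be the set of profiles on its source side. Every set that meets $W$ is also on the source side. The capacity is therefore at least $1-\nu(W)+\Pr[\mathcal E\cap W\ne\varnothing]$, which is at least $1-\delta$ by (8).

By the max-flow min-cut theorem, there is a flow of value at least $1-\delta$. Pair the remaining probability mass arbitrarily. This gives a joint distribution of $(a^*,\mathcal E)$ with $a^*\sim\nu$ and $\Pr[a^*\in\mathcal E]\ge1-\delta$. Given $u$, draw $a^*$ from its conditional distribution given $\mathcal E$. ∎
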